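\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rate of mutual information in bipartite networks:\\ a refined upper bound and sharp dissipation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate of mutual information $\I$ between the two variables of a bipartite Markov jump process is considered. The analytical upper bound of Barato, Hartich and Seifert is shown to be the endpoint of a family of closed-form bounds, valid for every bipartite network, that can improve on it by an arbitrarily large factor. Moreover, the relation between $\I$ and dissipation is determined for thermal sensors driven by an external Markovian signal. Although no linear inequality holds, $\I$ is at most of order $\sigma^{1/2}$, where $\sigma$ is the total entropy production, and at most of order $\sigma_y^{1/3}$, where $\sigma_y$ is the heat released by the sensor per unit time. Both bounds are uniform over all signals. For small dissipation, the optimal constants are calculated and signals attaining them are constructed. The results are made explicit for two-state sensors.
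\end{abstract}

\section{Introduction}

The rate of mutual information $\I$ measures how quickly two stochastic trajectories accumulate information about each other \cite{cove06}. It is hard to evaluate even when the two variables jointly form a Markov process, because each of them has memory when observed alone.

For bipartite networks, Barato, Hartich and Seifert bounded $\I$ by an expression $\I^{(u)}$ that involves only the transition rates and the stationary distribution \cite{bara13a,bara13b}. This bound was later identified as a sum of two single-step transfer entropy rates \cite{hart14,hart16}. The rate itself can now be computed by stochastic filtering \cite{duso19} and by exact Monte Carlo schemes \cite{rein23,das24}, and formulas exist for systems with a renewal structure \cite{gehr24}. To our knowledge, however, $\I^{(u)}$ has remained the best closed-form upper bound that covers all bipartite networks. It makes no use of the observed history and can therefore be far too large when one variable is slow. Here we include the history and still obtain a closed formula.

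The physical question behind \cite{bara13a,bara13b} was whether dissipation limits $\I$. Those papers showed that $\I$ can exceed the entropy production, and \cite{bara13b} left open whether other relations hold in more specific settings, such as sensing. Subsequent work has mainly followed two directions. First, linear inequalities were found for other measures of information, namely the learning rate \cite{hart14,horo14,bara14} and the mutual information per channel use \cite{tasn23,frei26}. They give no upper bound on the information in the whole trajectory. Second, particular regimes were analyzed. Lahiri, Sohl-Dickstein and Ganguli related power, precision and speed through the friction tensor, for channels that are faster than their signal \cite{lahi16}. Mora and Nemenman calculated how well a receptor can track a diffusing concentration \cite{mora19}, and Bryant and Machta estimated the cost of a bit in several physical channels \cite{brya23}.

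We consider a thermal sensor whose equilibrium distribution identifies the applied field, and we maximize $\I$ over all finite Markovian signals at given dissipation. The signals need not be slow, weak or Gaussian. The maximum follows a square-root law in the total entropy production and a cube-root law in the heat of the sensor. We determine the leading constant in both cases.

Sect.~\ref{sec2} motivates the two exponents with a single spin, and Sect.~\ref{sec3} contains the definitions. The first main result, the refined bound for general networks, is derived in Sect.~\ref{sec4}. The second, the pair of dissipation laws, is the subject of Sect.~\ref{sec5}, with the longer estimates placed in the appendix. Examples follow in Sect.~\ref{sec6} and a summary in Sect.~\ref{sec7}.

\section{One spin in a slowly varying field}
\label{sec2}

Consider a spin with relaxation rate $k$ in a magnetic field $B(t)$ set by an external device. Energies are measured in units of $k_BT$. The estimates in this section serve only as motivation.

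A record of the spin over a time $t$ resolves the field to an accuracy $(kt)^{-1/2}$. About one new unit of information appears whenever the field has moved by this amount. If the field diffuses with coefficient $D$, this happens when $Dt\sim1/(kt)$. The dissipation is $\sigma\sim D$, so that $\I\sim1/t\sim(k\sigma)^{1/2}$. If the field instead moves smoothly with a random velocity $\dot B$, the condition is $\dot B^2t^2\sim1/(kt)$. The spin then releases heat at the rate $\sigma_y\sim\dot B^2/k$, which gives $\I\sim(k^2\sigma_y)^{1/3}$. Smooth motion is thus cheaper for the spin, but the device that generates it must be irreversible. We will prove that no signal does better in either case.

\section{Bipartite network}
\label{sec3}

\subsection{Rate of mutual information}

Let $Z_t=(X_t,Y_t)$ be a stationary irreducible Markov process with finitely many states $z=(\alpha,i)$ and generator $\mathcal L$. The jumps $(\alpha,i)\to(\beta,i)$ and $(\alpha,i)\to(\alpha,j)$ have rates $w_i^{\alpha\beta}$ and $w_{ij}^\alpha$, and there are no other jumps. The stationary distribution is $P_i^\alpha$, with marginals $P^\alpha$ and $P_i$. We write $1_i(t)$ for the indicator of $Y_t=i$, and $N_{ij}$ for the process counting the jumps $i\to j$. Furthermore,
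\begin{equation}
D(a\|b)\equiv a\ln(a/b)-a+b,
\end{equation}
summed over components when $a$ and $b$ are vectors.

The rate of mutual information is $\I\equiv\lim_{t\to\infty}I(X_{[0,t]};Y_{[0,t]})/t$. Writing the path weights in terms of jump intensities gives the known representation \cite{hart14,spin17}
\begin{equation}
\I=\mathcal T_x+\mathcal T_y,\qquad
\mathcal T_y=\sum_{i\ne j}\min_{b_{ij}}\E\big[1_i(0)\,D(w_{ij}^{X_0}\|b_{ij})\big],
\label{pred}
\end{equation}
with the analogous expression for $\mathcal T_x$. The minimum runs over functions $b_{ij}$ of the past $Y_{(-\infty,0]}$ and is attained by the conditional mean of $w_{ij}^{X_0}$. Hence every rule for predicting the rates yields an upper bound. The constant prediction $\overline{w_{ij}}\equiv\sum_\alpha P_i^\alpha w_{ij}^\alpha/P_i$, together with its analogue $\overline{w^{\alpha\beta}}$, gives the bound of \cite{bara13b},
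\begin{equation}
\I^{(u)}=\sum_{i,\alpha}P_i^\alpha\Big(\sum_{j\ne i}w_{ij}^\alpha\ln\frac{w_{ij}^\alpha}{\overline{w_{ij}}}+\sum_{\beta\ne\alpha}w_i^{\alpha\beta}\ln\frac{w_i^{\alpha\beta}}{\overline{w^{\alpha\beta}}}\Big).
\label{old}
\end{equation}

\subsection{Sensors and signals}
\label{sensors}

A \emph{sensor} is a finite connected network with rates $w_{ij}(\theta)$ that depend on a field $\theta\in\Theta$. The set $\Theta\subset\mathbb R^d$ is compact and convex, with nonempty interior. On each link both rates are positive and smooth in a neighborhood of $\Theta$. The generator $W(\theta)$ obeys detailed balance with respect to a distribution $q(\theta)$.

Let $v_i\equiv\nabla\ln q_i$, and let $y$ solve $-Wy=v$ with $\sum_iq_iy_i=0$. We define three $d\times d$ matrices,
\begin{equation}
\chi\equiv\sum_iq_iv_iv_i^{\top},\qquad
\zeta\equiv\sum_iq_iv_iy_i^{\top},\qquad
J\equiv\sum_iq_iJ_i,
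\end{equation}
where $J_i\equiv\sum_jw_{ij}\nabla\ln w_{ij}\,(\nabla\ln w_{ij})^{\top}$. They are the static susceptibility, the friction tensor \cite{siva12}, and the Fisher information of the trajectory per unit time.

We assume that $\theta\mapsto q(\theta)$ is injective and that $\chi$ is positive definite on $\Theta$. This holds for $q_i\propto\exp(-E_i+\theta\cdot m_i)$ whenever the $m_i$ do not lie in a hyperplane. The assumption makes $\zeta$ and $J$ positive definite, and by compactness it gives $|\theta-\theta'|\le C|q(\theta)-q(\theta')|$. Here and below, $C$ denotes constants that are independent of the signal.

A \emph{signal} is any finite irreducible Markov process $X$, with rates $w^{\alpha\beta}$ independent of $i$, together with field values $\theta^\alpha\in\Theta$. It drives the sensor through $w_{ij}^\alpha=w_{ij}(\theta^\alpha)$. Then $\mathcal T_x=0$ and $\I=\mathcal T_y$. We denote the generator of $X$ by $L$ and that of its time reversal by $L^*$. For a function $u$ of $\alpha$ we write $u_t\equiv u^{X_t}$ and
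\begin{equation}
\Dir(u)\equiv\frac12\sum_{\alpha\ne\beta}P^\alpha w^{\alpha\beta}|u^\beta-u^\alpha|^2 .
\end{equation}

\subsection{Thermodynamic entropy production}

The entropy production of a driven sensor is $\sigma=\sigma_x+\sigma_y$, with
\begin{equation}
\sigma_x\equiv\sum_{\alpha\ne\beta}P^\alpha w^{\alpha\beta}\ln\frac{w^{\alpha\beta}}{w^{\beta\alpha}},\qquad
\sigma_y\equiv\sum_\alpha\sum_{i\ne j}P_i^\alpha w_{ij}^\alpha\ln\frac{w_{ij}^\alpha}{w_{ji}^\alpha}.
\end{equation}
The first term, which may be infinite, belongs to the signal. The second is the heat flow out of the sensor.

Let $p_i^\alpha\equiv P_i^\alpha/P^\alpha$. We regard $p$, $q$, $W$, $r\equiv p-q$ and $f_i\equiv p_i/q_i$ as functions of $\alpha$. The stationary master equation then reads
\begin{equation}
L^*p=-pW .
\label{master}
\end{equation}
Detailed balance gives $\sigma_y=\E[pW\cdot\ln q]$. Inserting $\ln q=\ln p-\ln f$ and using (\ref{master}) in the term with $\ln p$, we obtain the usual splitting \cite{hart14,horo14},
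\begin{equation}
\sigma_y=l+\sigma_{\rm int},\qquad
l\equiv\sum_{\alpha\ne\beta}P^\alpha w^{\alpha\beta}D(p^\alpha\|p^\beta),\qquad
\sigma_{\rm int}\equiv\frac12\E\sum_{i\ne j}q_iw_{ij}(f_i-f_j)\ln\frac{f_i}{f_j},
\label{split}
\end{equation}
where $l$ is the learning rate. With the scalar product $(f,f')\equiv\sum_iq_if_if'_i$,
\begin{equation}
\sigma_{\rm int}\ge\E\,\frac{(f,-Wf)}{\max_if_i}.
\label{sint}
\end{equation}
Since $f$ is bounded and $W$ has a uniform spectral gap, (\ref{sint}) and Pinsker's inequality give
\begin{equation}
\E|r|^2\le C\sigma_y,\qquad \Dir(p)\le l\le\sigma_y .
\label{basic}
\end{equation}

\section{Analytical upper bound}
\label{sec4}

In this section the bipartite network is arbitrary, and feedback in both directions is allowed. Fix a transition $i\to j$ with $\overline{w_{ij}}>0$ and a forgetting rate $\eta>0$. We keep a discounted jump count and a discounted residence time, and predict the rate by their ratio,
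\begin{equation}
n(t)\equiv\int_{-\infty}^te^{-\eta(t-s)}dN_{ij}(s),\qquad
\tau(t)\equiv\int_{-\infty}^te^{-\eta(t-s)}1_i(s)\,ds,\qquad
b\equiv\frac{n+1/2}{\tau+c},
\end{equation}
where $c>0$. The added $1/2$ goes back to Krichevsky and Trofimov \cite{kric81}, and discounting is a standard device in forecasting and data compression \cite{harv89,matt15}.

To evaluate the loss of this prediction we use the potential
\begin{equation}
\Phi\equiv\ln\Gamma(n+\tfrac12)-(n+\tfrac12)\ln(\tau+c).
\end{equation}
A jump $i\to j$ raises $\Phi$ by $\ln b$, with $b$ taken just before the jump. Between such jumps, $\dot n=-\eta n$ and $\dot\tau=1_i-\eta\tau$, so that
\begin{equation}
\dot\Phi=-1_ib-\eta\big[n\psi(n+\tfrac12)-n\ln(\tau+c)-\tau b\big],
\end{equation}
where $\psi=\Gamma'/\Gamma$. All terms are integrable, because $\tau\le1/\eta$ and $n$ has all moments. In the stationary state the mean change of $\Phi$ vanishes. Moreover, $\tau b\le n+1/2$, and concavity of $\psi$ gives $\psi(n+1/2)\ge\int_n^{n+1}\psi=\ln n$. Therefore,
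\begin{equation}
\E\big[1_i(w_{ij}^X\ln b-b)\big]\ge\eta\,\E\Big[n\ln\frac{n}{\tau+c}\Big]-\eta\,\E n-\frac\eta2 .
\end{equation}
Since $\eta\,\E n=\E[1_iw_{ij}^X]$, this is equivalent to
\begin{equation}
\E\big[1_iD(w_{ij}^X\|b)\big]\le\frac\eta2+\sum_\alpha P_i^\alpha w_{ij}^\alpha\ln w_{ij}^\alpha-\eta\,\E\Big[n\ln\frac n{\tau+c}\Big].
\label{loss}
\end{equation}

The function in the last average is jointly convex in $(n,\tau)$. By Jensen's inequality, we may replace $n$ and $\tau$ by their means conditioned on the present state $Z_0=z$. These follow from the stochastic matrix $G_\eta\equiv\eta(\eta-\mathcal L)^{-1}$ through
\begin{align}
F_{ij}(z)&\equiv\eta\,\E[n;Z_0=z]=\sum_\alpha P_i^\alpha w_{ij}^\alpha\,G_\eta\big((\alpha,j),z\big),\\
Q_i(z)&\equiv\eta\,\E[\tau;Z_0=z]=\sum_\alpha P_i^\alpha\,G_\eta\big((\alpha,i),z\big).
\end{align}
Letting $c\to0$, we bound the term $i\to j$ of (\ref{pred}) by
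\begin{equation}
U_{ij}(\eta)\equiv\frac\eta2+\sum_\alpha P_i^\alpha w_{ij}^\alpha\ln w_{ij}^\alpha-\sum_zF_{ij}(z)\ln\frac{F_{ij}(z)}{Q_i(z)} .
\label{U}
\end{equation}
Exchanging the roles of $X$ and $Y$ defines $U^{\alpha\beta}(\eta)$. For $\eta\to0$ each row of $G_\eta$ tends to the stationary distribution. Hence $F_{ij}/Q_i\to\overline{w_{ij}}$, and $U_{ij}$ tends to the corresponding term of (\ref{old}). We arrive at our first main result: for every bipartite network,
\begin{equation}
\boxed{\;\I\le\I^{*}\equiv\sum_{i\to j}\inf_{\eta>0}U_{ij}(\eta)+\sum_{\alpha\to\beta}\inf_{\eta>0}U^{\alpha\beta}(\eta)\le\I^{(u)},\;}
\label{main1}
\end{equation}
where the sums run over the transitions that occur.

Each value of $\eta$ gives a valid bound at the cost of one matrix inversion. By the log-sum inequality, merging states $z$ in (\ref{U}) gives a simpler and weaker bound. We use this in Sect.~\ref{sec6} to show that $\I^*/\I^{(u)}$ can be arbitrarily small.

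\section{Largest rate of mutual information at given dissipation}
\label{sec5}

Fix a sensor as in Sect.~\ref{sensors}. Taking suprema over all signals, with any number of states and any rates, we define
\begin{equation}
\I_1(\bar\sigma)\equiv\sup\{\I:\sigma\le\bar\sigma\},\qquad
\I_2(\bar\sigma)\equiv\sup\{\I:\sigma_y\le\bar\sigma\}.
\end{equation}
The sensor enters through two characteristic frequencies $\Lambda_1$ and $\Lambda_2$, given by
\begin{equation}
A_1\equiv J^{1/2}\chi^{-1}J^{1/2},\qquad
A_2\equiv\big(J^{1/2}\zeta^{-1}J^{1/2}\big)^{1/2},\qquad
\Lambda_\nu\equiv\max_{\theta\in\Theta}\tr A_\nu(\theta).
\end{equation}
Our second main result is that, for $\bar\sigma\to0$,
\begin{equation}
\boxed{\;\I_1(\bar\sigma)=(1+o(1))\Big(\frac{\Lambda_1\bar\sigma}{2}\Big)^{1/2},\qquad
\I_2(\bar\sigma)=(1+o(1))\Big(\frac{3\Lambda_2^2\,\bar\sigma}{2\pi^2}\Big)^{1/3}.\;}
\label{main2}
\end{equation}
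A constant prediction in (\ref{pred}) shows that $\I\le C$. Consequently, (\ref{main2}) also implies that every signal, however large its dissipation, satisfies
\begin{equation}
\I^2\le C\sigma,\qquad \I^3\le C\sigma_y .
\label{global}
\end{equation}
The derivation of (\ref{main2}) takes four steps.

\subsection{Motion of the field}

We first show that small dissipation forces the field to be slow in mean square. For a real or complex function $u$ of $\alpha$, let $\bar u_\eta\equiv\int_0^\infty\eta e^{-\eta t}u_{-t}\,dt$. We claim that
\begin{equation}
\eta\,\E|u_0-\bar u_\eta|^2\le(1+\|u\|_\infty)\,\Dir(u)+2\|u\|_\infty\,\sigma_x .
\label{track}
\end{equation}
Take $u$ real, set $\tilde u\equiv\eta(\eta-L)^{-1}u$, and call the left side $a$. Stationarity gives $\E\bar u_\eta^2=\E[u_0\bar u_\eta]=\E[u\tilde u]$, and hence
\begin{equation}
a=\frac{\eta^2}2\int_0^\infty e^{-\eta t}\,\E(u_t-u_0)^2dt=-\E[uL\tilde u]=\Dir(\tilde u)+\eta\,\E(u-\tilde u)^2 .
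\label{aid}
\end{equation}
Let $j_\pm^{\alpha\beta}\equiv P^\alpha w^{\alpha\beta}\pm P^\beta w^{\beta\alpha}$, and let $\Dir(\cdot,\cdot)$ be the symmetric bilinear form of $\Dir$. Then
\begin{equation}
-\E[uL\tilde u]=\Dir(u,\tilde u)+\frac14\sum_{\alpha\ne\beta}j_-^{\alpha\beta}(u^\beta-u^\alpha)(\tilde u^\alpha+\tilde u^\beta).
\end{equation}
We apply the Cauchy--Schwarz inequality to both terms, using $\Dir(\tilde u)\le a$, $\|\tilde u\|_\infty\le\|u\|_\infty$, and the standard estimate $\sum_{\alpha\ne\beta}j_-^2/j_+\le\sigma_x$ (compare \cite{shir16}). The result is
\[
a\le\sqrt{a\,\Dir(u)}+\|u\|_\infty\sqrt{\sigma_x\Dir(u)},
\]
which implies $a\le\Dir(u)+\|u\|_\infty(\Dir(u)+\sigma_x)$. Adding real and imaginary parts proves (\ref{track}).

Now choose $u=p_i$ and $\eta=1/t$. Equations (\ref{basic}), (\ref{track}) and (\ref{aid}) bound the average of $\E|p_s-p_0|^2$ over $s\in[0,t]$ by $C\sigma t$. The triangle inequality through an intermediate time, averaged over that time, then gives $\E|p_t-p_0|^2\le C\sigma t$.

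If only $\sigma_y$ is controlled, we apply Dynkin's formula to the reversed signal. By (\ref{master}),
\begin{equation}
p_{-t}-p_0=-\int_0^t(pW)_{-s}\,ds+\tilde M_t,\qquad \E|\tilde M_t|^2=2t\,\Dir(p)\le2t\sigma_y .
\label{back}
\end{equation}
As $pW=rW$, it follows that $\E|p_t-p_0|^2\le C\sigma_y(t+t^2)$.

From now on we consider an arbitrary sequence of signals, labeled by a parameter $\ep\to0$, such that
\[
\sigma=O(\ep^2)\quad(\text{case }\nu=1)\qquad\text{or}\qquad\sigma_y=O(\ep^3)\quad(\text{case }\nu=2).
\]
Constants may depend on those implied here. The symbols $O_P$ and $o_P$ denote orders in probability along the sequence. Since $|\theta_t-\theta_0|\le C(|p_t-p_0|+|r_t|+|r_0|)$, both cases lead to
\begin{equation}
\E|\theta_t-\theta_0|^2\le C\ep\,\big[\ep(1+|t|)\big]^\nu .
\label{slow}
\end{equation}
Thus the field moves by $O_P(\sqrt\ep)$ in a time $1/\ep$.

\subsection{Reduction to white noise}

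Let $\G_t$ be the $\sigma$-field generated by the whole signal path and by $Y$ up to time $t$. Because the signal is autonomous, $dM_{ij}\equiv dN_{ij}-1_iw_{ij}(\theta_t)dt$ are martingale increments for $\G_t$.

A rough estimate of the field comes from the fractions $\hat q_i$ of time spent in each state during $[-t,0]$, with $t\ge1$. Let $\mathbf 1(s)$ be the row vector with components $1_i(s)$. Counting the jumps into and out of each state gives
\[
t\,\hat qW(\theta_0)=\mathbf 1(0)-\mathbf 1(-t)-M'-\int_{-t}^0\mathbf 1(s)\,[W(\theta_s)-W(\theta_0)]\,ds .
\]
Here $M'$ is a martingale increment with bounded jumps and rates, so $\E|M'|^4\le Ct^2$. The spectral gap gives $|\hat q-q(\theta_0)|\le C|\hat qW(\theta_0)|$. If $\check\theta\in\Theta$ minimizes $|q(\theta)-\hat q|$, then (\ref{slow}) yields
\begin{equation}
|\hat q-q(\theta_0)|+|\check\theta-\theta_0|\le R_1+R_2,\qquad \E R_1^4\le C/t^2,\qquad \E R_2^2\le C\ep(\ep t)^\nu .
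\label{rough}
\end{equation}

Next we fix $T$ and a window $[t_0,t_0+T/\ep]$. Let $\theta'\in\Theta$ be $\G_{t_0}$-measurable, with $\theta'-\theta_{t_0}=O_P(\sqrt\ep)$. Evaluating $J$ and $w_{ij}$ at $\theta'$, we define for $0\le s\le T$ the rescaled field and score,
\begin{align}
h(s)&\equiv\ep^{-1/2}J^{1/2}(\theta_{t_0+s/\ep}-\theta'),\\
S(s)&\equiv\ep^{1/2}J^{-1/2}\sum_{i\to j}\nabla\ln w_{ij}\int_{t_0}^{t_0+s/\ep}(dN_{ij}-1_iw_{ij}\,dt).
\end{align}
With $\tilde J(s)\equiv J^{-1/2}J_{Y_{t_0+s/\ep}}J^{-1/2}$, a Taylor expansion of the rates gives
\[
S(s)=\int_0^s\tilde Jh+M(s)+O\Big(\sqrt\ep\int_0^T|h|^2\Big).
\]
The martingale $M$ has jumps of size $O(\sqrt\ep)$. Its predictable covariation $\langle M\rangle$ has the bounded density $\tilde J+O(\sqrt\ep|h|)$.

By (\ref{rough}), $\int_0^s\tilde J=s\mathbb I+o_P(1)$. This holds uniformly in $s$ because $\tilde J$ is bounded. By (\ref{slow}), $h$ differs from a step function of mesh $\kappa$ by $O((\kappa+\ep)^{\nu/2})$ in mean $L^1$ norm, and the values of this step function are $O_P(1)$. Letting first $\ep\to0$ and then $\kappa\to0$, we obtain, uniformly on $[0,T]$,
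\begin{equation}
S(s)=\int_0^sh+M(s)+o_P(1),\qquad \langle M\rangle(s)=s\mathbb I+o_P(1).
\label{white}
\end{equation}

\subsection{Upper bounds}
\label{upper}

We refine the rough estimate by filtering the score, in the manner of Le Cam's one-step estimator \cite{vaar98}. Let $g$ be a smooth function of compact support on $[0,\infty)$ with $g(0)=1$, and let $\hat g(\omega)\equiv\int_0^\infty g(s)e^{-\im\omega s}ds$. Choose $T$ such that $g(sA_\nu(\theta))=0$ for all $s\ge T$ and $\theta\in\Theta$. Set $t_0=-T/\ep$, and let $\theta'$ be the rough estimate from the interval $[t_0-1/\ep,t_0]$. With $A\equiv A_\nu(\theta')$, we define
\begin{equation}
\hat\theta\equiv\theta'+\sqrt\ep\,J^{-1/2}\int_0^TK(T-s)\,dS(s),\qquad K(s)\equiv-Ag'(sA).
\end{equation}
This is a function of the past of $Y$. Since $\int_0^TK=\mathbb I$, equation (\ref{white}), with its remainder integrated by parts, gives
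\begin{equation}
\ep^{-1/2}J^{1/2}(\hat\theta-\theta_0)=\lambda+\mu+o_P(1).
\label{error}
\end{equation}
The lag error $\lambda$ and the noise error $\mu$ are
\begin{equation}
\lambda\equiv\ep^{-1/2}\int_0^TK(s)J^{1/2}(\theta_{-s/\ep}-\theta_0)\,ds,\qquad
\mu\equiv\int_0^TK(T-s)\,dM(s).
\label{lag}
\end{equation}
The noise satisfies $\E[\mu|\G_{t_0}]=0$. By the martingale isometry and bounded convergence,
\begin{equation}
\E|\mu|^2=\E\int_0^T\tr K^2+o(1)\le\Lambda_\nu\int_0^\infty g'^2+o(1).
\label{noise}
\end{equation}

The remaining estimates are proved in the appendix. Let $\Pi\ge0$ be a functional of the signal path, with bounded mean, such that $|\lambda|^2\le\Pi+o_P(1)$. Appendix~\ref{a1} shows that
\begin{equation}
\I\le\frac\ep2\big(\E\Pi+\E|\mu|^2+o(1)\big).
\label{convert}
\end{equation}
For each small $\rho>0$, Appendices~\ref{a2} and \ref{a3} construct such a functional with
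\begin{align}
\E\Pi&\le\Big(1+\int_0^\infty|g+g'|\Big)^2\frac{\sigma}{\ep^2}+C_g\rho+o(1)&&(\nu=1),\label{lag1}\\
\E\Pi&\le\sup_\omega|\hat g(\omega)|^2\,\frac{\sigma_y}{\ep^3}+C_g\rho+o(1)&&(\nu=2),\label{lag2}
\end{align}
where $C_g$ may depend on $g$ but not on $\rho$.

We take the limits $\ep\to0$ and $\rho\to0$, in this order, and then optimize over $g$. For $\nu=1$ we let $g$ approach $e^{-s}$ through smooth cutoffs, so that $\int|g+g'|\to0$ and $\int g'^2\to1/2$. For $\nu=2$, Appendix~\ref{a4} provides functions with $|\hat g|\le1$ and $\int g'^2\to4/(3\pi)$. Therefore,
\begin{equation}
\sigma\le\frac{\Lambda_1\ep^2}2\ \Longrightarrow\ \I\le\frac{\Lambda_1\ep}2+o(\ep),\qquad\quad
\sigma_y\le\frac{2\Lambda_2\ep^3}{3\pi}\ \Longrightarrow\ \I\le\frac{\Lambda_2\ep}\pi+o(\ep).
\label{param}
\end{equation}
The sequence of signals was arbitrary, so eliminating $\ep$ gives the upper bounds in (\ref{main2}).

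\subsection{Optimal signals}

We now construct signals that attain (\ref{param}). The quantity $I(X_{[0,t]};Y_{[0,t]}|Z_0)$ is the integrated loss (\ref{pred}) of an observer who is also told $X_0$. By the Markov property, this observer would gain nothing from the values of $Y$ before time $0$. The loss is thus at most $\I$ at each time.

Suppose that a random variable $\xi$ is independent of $Z_0$ and affects the sensor only through the signal; we include it in $\G_0$. For any function $S'$ of $Z_0$ and $Y_{[0,T/\ep]}$, data processing gives
\begin{equation}
\I\ge\frac\ep T\,I(\xi;S').
\label{lower}
\end{equation}
We evaluate this bound with $t_0=0$, using two standard facts. Martingales whose jumps tend uniformly to zero, and whose predictable covariation tends to $s\mathbb I$ in probability, converge in law to Brownian motion \cite[Thm.~7.1.4]{ethi86}. Applied conditionally on $\G_0$, this turns $M$ in (\ref{white}) into a Brownian motion independent of $\xi$. Moreover, relative entropy, and hence mutual information, is lower semicontinuous under convergence in law \cite{posn75}.

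Fix an interior point $\theta^\circ$ of $\Theta$. In the two constructions, $J$ and $A_\nu$ are taken at $\theta^\circ$, and $a_k$ and $e_k$ are the eigenvalues and orthonormal eigenvectors of $A_\nu$.

\paragraph{Diffusing signal ($\nu=1$).} Let $\theta=\theta^\circ+\ep J^{-1/2}\sum_kn_ke_k$, with integers $|n_k|\le\ep^{-3/4}$. Each $n_k$ attempts steps $\pm1$ at rate $a_k^2/2$ per direction, and steps out of the box are rejected. The stationary distribution is uniform and $\sigma_x=0$. By (\ref{master}),
\begin{equation}
\sigma_y=-\E[p\cdot L\ln q]=\sum_{\alpha\ne\beta}P^\alpha w^{\alpha\beta}D(q^\alpha\|q^\beta)-\E[r\cdot L\ln q].
\label{work}
\end{equation}
A step in direction $k$ has $D(q^\alpha\|q^\beta)=(1+o(1))\ep^2/(2a_k)$. Furthermore, $L\ln q$ is $O(\ep^2)$ in the interior of the box and $O(\ep)$ on its boundary, which has probability $o(1)$. By (\ref{basic}), the last term of (\ref{work}) is $o(\ep)\sqrt{\sigma_y}$. Hence $\sigma=(1+o(1))\,\ep^2\tr A_1/2$.

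Let $\theta'=\theta_0$, and let $\xi$ be the rescaled walk of attempted steps. With probability tending to one, no step is rejected in the window. Thus $\xi$ and $h$ converge to the same Brownian motion, with variance $a_k^2s$ along $e_k$. In unit white noise, the Kalman filtering error of this component is $a_k\tanh(a_ks)$. By Duncan's theorem \cite{dunc70}, the mutual information is half the integrated filtering error, namely $\frac12\sum_k\ln\cosh(a_kT)$. Letting $T\to\infty$ in (\ref{lower}) gives $\liminf\I/\ep\ge\tr A_1/2$.

\paragraph{Smooth signal ($\nu=2$).} Fix $T_0$ and a probability distribution on finitely many smooth pulses $h_b:(0,T_0)\to\mathbb R^d$ of compact support. The signal has states $(b,n)$, with $n$ counted modulo $N\equiv\lceil\ep^{-4}\rceil$. The counter $n$ advances at rate $N\ep/T_0$, and a new independent $b$ is drawn whenever it returns to $0$. We set
\[
\theta\equiv\theta^\circ+\ep^{1/2}J^{-1/2}h_b(T_0n/N),\qquad
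\dot\theta\equiv\ep^{3/2}J^{-1/2}h_b'(T_0n/N),\qquad u_i\equiv\dot\theta\cdot y_i(\theta).
\]
Up to $O(1/N)$, we have $L\ln q=-Wu$ and $L^*q=-\dot\theta\cdot\nabla q$. In addition, $Lu=O(\ep^{5/2})$. The first equality in (\ref{work}) and equation (\ref{master}) then give
\[
\sigma_y=-\E[L^*p\cdot u]+O(\ep^4)=\E[\dot\theta^{\top}\zeta\dot\theta]-\E[r\cdot Lu]+O(\ep^4).
\]
The term with $r$ is $O(\ep^{5/2}\sqrt{\sigma_y})$, so that
\begin{equation}
\frac{\sigma_y}{\ep^3}\to\frac1{T_0}\E\int_0^{T_0}|A_2^{-1}h_b'|^2 .
\label{cost}
\end{equation}

Take $\theta'=\theta^\circ$ and $T=(m+2)T_0$, and let $\xi$ list the first $m$ pulses drawn after time $0$. Their rescaled starting times are determined by $Z_0$ up to $o_P(1)$. The increments of $S$ over the corresponding intervals therefore converge to $m$ independent uses of the channel that adds unit white noise to $h_b$. If $I_0$ is the mutual information of one use, (\ref{lower}) with $m\to\infty$ gives $\liminf\I/\ep\ge I_0/T_0$.

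It remains to choose the pulses, which we do by water-filling \cite{cove06}. Consider a Gaussian pulse with independent centered coefficients in the basis $\sqrt{2/T_0}\sin(\omega_js)\,e_k$, where $\omega_j=\pi j/T_0$ and $j\ge1$. The variances are $(a_k^2/\omega_j^2-1)_+$. As $T_0\to\infty$, the right side of (\ref{cost}) and $I_0/T_0$ become, respectively,
\[
\frac1{T_0}\sum_{\omega_j<a_k}\Big(1-\frac{\omega_j^2}{a_k^2}\Big)\to\frac{2\tr A_2}{3\pi},\qquad
\frac1{T_0}\sum_{\omega_j<a_k}\ln\frac{a_k}{\omega_j}\to\frac{\tr A_2}\pi .
\]
For fixed $T_0$, the Gaussian pulse can be approximated in mean square $H^1$ norm by random pulses taking finitely many smooth, compactly supported values. Along such an approximation the cost converges and $I_0$ is lower semicontinuous.

Both constructions exist for every small $\ep$. Letting $\theta^\circ$ approach a maximizer of $\tr A_\nu$ shows that (\ref{param}) cannot be improved, which completes the derivation of (\ref{main2}).

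\section{Two-state sensors}
\label{sec6}

\subsection{One spin}

Let the spin of Sect.~\ref{sec2} have the Glauber rates $w_{\mp\pm}=k(1\pm\tanh B)/2$, with $|B|\le B_0$. Writing $m=\tanh B$, we find
\[
\chi=1-m^2,\qquad\zeta=\chi/k,\qquad J=k\chi\,(1+m^2)/2 .
\]
With $m_0\equiv\tanh B_0$, the laws (\ref{main2}) become, to leading order,
\begin{equation}
\I_1(\bar\sigma)\simeq\frac12\sqrt{(1+m_0^2)\,k\bar\sigma},\qquad
\I_2(\bar\sigma)\simeq\Big[\frac{3(1+m_0^2)\,k^2\bar\sigma}{4\pi^2}\Big]^{1/3}.
\end{equation}
The ratio $\I/\sigma$ is therefore unbounded, in line with \cite{bara13a,bara13b}, whereas $\I^2/\sigma$ is bounded. The latter fact cannot be deduced from (\ref{old}). For a field that switches ever more slowly between two values, $\sigma$ tends to zero while $\I^{(u)}$ has a positive limit.

\subsection{Equilibrium four-state model}

In the equilibrium model of \cite{bara13b}, a binary $X$ flips at rate $\gamma$, and a binary $Y$ flips in either direction at rate $k_\alpha$, with $k_1\ne k_2$. Here $\sigma=0$ although $\I>0$. The equilibrium distribution of $Y$ does not depend on $\alpha$, so the assumption that $q$ identifies the field cannot be dropped from (\ref{global}).

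The bound (\ref{main1}) still applies. Let $x\equiv k_1/(k_1+k_2)$ and $H(x)\equiv-x\ln x-(1-x)\ln(1-x)$. We merge the states $z$ that have the same value of $X$. All $P_i^\alpha$ equal $1/4$, and $G_\eta$ changes $X$ with probability $\gamma/(\eta+2\gamma)$. Hence, for every $\eta>0$,
\begin{equation}
\I^*\le\eta+\frac{k_1+k_2}2\Big[H\Big(x+\frac{(1-2x)\gamma}{\eta+2\gamma}\Big)-H(x)\Big].
\end{equation}
The limit $\eta\to0$ is $\I^{(u)}=(k_1+k_2)[\ln2-H(x)]/2$, which does not depend on $\gamma$. On the other hand, concavity bounds the square bracket by $H'(x)(1-2x)\gamma/\eta$. Optimizing over $\eta$ gives
\begin{equation}
\I\le\I^*\le\sqrt{2\gamma\,(k_1-k_2)\ln(k_1/k_2)} .
\end{equation}
Thus $\I^*/\I^{(u)}\to0$ as $\gamma\to0$.

\section{Summary}
\label{sec7}

We have obtained a closed-form upper bound on the rate of mutual information that holds for every bipartite network. It never exceeds the bound of \cite{bara13b} and can be smaller by any factor.

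For thermal sensors whose equilibrium state identifies the field, we have also answered the question, raised in \cite{bara13b}, of how this rate is related to dissipation. To leading order, a small information rate $\I$ requires a total entropy production $2\I^2/\Lambda_1$. If the cost of generating the signal is not counted, the least heat flow is $2\pi^2\I^3/(3\Lambda_2^2)$. The first minimum is approached by a reversible random walk and the second by smooth pulses timed by an irreversible clock.

These constants are sharp in the limit of small dissipation. The best constants in the global inequalities (\ref{global}) remain unknown, as does a general closed formula for $\I$ itself.

\appendix
\section{Detailed derivation of the dissipation bounds}

The notation is that of Sect.~\ref{upper}.

\subsection{From the estimator to the rate of mutual information}
\label{a1}

Equation (\ref{error}) holds only in probability, so rare large errors must be controlled in order to prove (\ref{convert}). Let $\lambda^*$ be the vector $\lambda$ shortened, if necessary, to length $\sqrt\Pi$. It is $\G_{t_0}$-measurable, and $\lambda-\lambda^*=o_P(1)$. Since $\E[\mu|\G_{t_0}]=0$,
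\begin{equation}
\E|\lambda^*+\mu|^2\le\E\Pi+\E|\mu|^2 .
\label{orth}
\end{equation}

Fix $\kappa\in(0,1)$, and let $\check\theta$ be the rough estimate (\ref{rough}) with $t=\kappa/\ep$. Let $\theta^*$ be the point of the convex set
\[
\mathcal B\equiv\{\theta\in\Theta:|\theta-\check\theta|\le\kappa^{-5/2}\sqrt\ep\}
\]
closest to $\hat\theta$ in the norm $|J(\theta')^{1/2}\,\cdot\,|$. We use $w_{ij}(\theta^*)$ to predict the rates at the later time $t_1\equiv\ep^{-1/4}$. By (\ref{pred}) and stationarity,
\[
\I\le\E\,\ell,\qquad \ell\equiv\sum_{i\ne j}1_i(t_1)\,D\big(w_{ij}(\theta_{t_1})\,\|\,w_{ij}(\theta^*)\big)\le C|\theta_{t_1}-\theta^*|^2 .
\]
By (\ref{slow}), (\ref{rough}) and (\ref{error}), the four quantities
\[
|\ep^{-1/2}J^{1/2}(\hat\theta-\theta_0)-\lambda^*-\mu|,\qquad|\theta'-\theta_0|,\qquad
\ep^{-1/2}|\theta_{t_1}-\theta_0|,\qquad\int_0^{t_1}|\theta_t-\theta_0|\,dt
\]
are $o_P(1)$. We can thus choose $\delta_\ep\to0$ such that all four are at most $\delta_\ep$ with probability tending to one. Let $\mathcal A\in\G_0$ be the event that this happens and that $\theta_0\in\mathcal B$.

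On $\mathcal A$ we have $|\theta^*-\theta_0|\le2\kappa^{-5/2}\sqrt\ep$, so a Taylor expansion gives, uniformly,
\[
\ell=\tfrac12(\theta^*-\theta_0)^{\top}J_{Y_{t_1}}(\theta')\,(\theta^*-\theta_0)+o(\ep).
\]
Comparison with the dynamics at the fixed field $\theta_0$ shows that, on $\mathcal A$, the law of $Y_{t_1}$ given $\G_0$ is within $C(e^{-t_1/C}+\delta_\ep)$ of $q(\theta')$. Averaging therefore replaces $J_{Y_{t_1}}$ by $J$. Moreover, the projection onto $\mathcal B$ does not increase the distance to $\theta_0\in\mathcal B$. Hence
\begin{equation}
\E[\ell;\mathcal A]\le\frac\ep2\,\E|\lambda^*+\mu|^2+o(\ep).
\label{good}
\end{equation}

Outside $\mathcal A$ we use
\[
\ell\le C\big[\kappa^{-5}\ep+(R_1+R_2)^2+|\theta_{t_1}-\theta_0|^2\big].
\]
The last term has mean $o(\ep)$. If $\theta_0\notin\mathcal B$, the first term is smaller than the second. The rest of $\mathcal A^c$ has probability $o(1)$. By (\ref{rough}) and Markov's inequality, $\mathbb P(\mathcal A^c)\le C\kappa^4+o(1)$. It follows that
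\begin{equation}
\E[\ell;\mathcal A^c]\le C\,\E R_2^2+C\big[\E R_1^4\;\mathbb P(\mathcal A^c)\big]^{1/2}+o(\ep)\le C\kappa\ep+o(\ep).
\label{bad}
\end{equation}
Since $\kappa$ is arbitrary, (\ref{orth}), (\ref{good}) and (\ref{bad}) prove (\ref{convert}).

\subsection{Lag error at given total entropy production}
\label{a2}

Choose finitely many points $\theta_c\in\Theta$ and smooth functions $\varphi_c\ge0$ on the probability simplex, with $\varphi_c$ supported within distance $\rho$ of $q(\theta_c)$. We require $\sum_c\varphi_c^2\le1$, with equality in a neighborhood of $q(\Theta)$. Let $a_{ck}$ and $e_{ck}$ be the eigenvalues and orthonormal eigenvectors of $A_1(\theta_c)$. With everything evaluated at $\theta_c$, we define the observables $(m_{ck})_i\equiv e_{ck}^{\top}J^{1/2}\chi^{-1}v_i$. They satisfy $(m_{ck},m_{ck'})=a_{ck}\delta_{kk'}$ and
\begin{equation}
\sum_i(m_{ck})_i\nabla q_i(\theta_c)=J^{1/2}e_{ck},\qquad
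\sum_k\frac{(m_{ck}\cdot x)^2}{a_{ck}}\le\sum_i\frac{x_i^2}{q_i(\theta_c)}
\label{bessel}
\end{equation}
for every vector $x$. The second relation is Bessel's inequality.

We apply (\ref{track}) to functions with a small amplitude $\delta$ but a gradient of order one, a device borrowed from Nash's embedding construction \cite{nash54}:
\begin{equation}
u_{ck}(p)\equiv\delta\,\varphi_c(p)\exp(\im\,m_{ck}\cdot p/\delta).
\end{equation}
If $\delta$ is small enough for the given $\rho$, all probability vectors $p$ and $p'$ satisfy
\begin{equation}
\sum_{c,k}\frac{|u_{ck}(p')-u_{ck}(p)|^2}{a_{ck}}\le2(1+C\rho)\,D(p\|p').
\label{embed}
\end{equation}
To check this, let $x=p'-p$ and recall that $2D(p\|p')\ge\sum_ix_i^2/\max(p_i,p_i')\ge|x|^2$. If $|x|>\rho$, the left side of (\ref{embed}) is $O(\delta^2)$ and hence below $\rho^2$. If $|x|\le\rho$, we use
\[
|u_{ck}(p')-u_{ck}(p)|\le\varphi_c(p)\,|m_{ck}\cdot x|+\delta\,|\varphi_c(p')-\varphi_c(p)| .
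\]
Whenever $\varphi_c(p)\ne0$, we have $\max(p_i,p_i')\le(1+C\rho)q_i(\theta_c)$. Minkowski's inequality and (\ref{bessel}) then bound the square root of the left side of (\ref{embed}) by $[2(1+C\rho)D(p\|p')]^{1/2}+O(\delta|x|)$. This proves (\ref{embed}), and by (\ref{split}) it implies
\begin{equation}
\sum_{c,k}\Dir(u_{ck})/a_{ck}\le(1+C\rho)\,l .
\label{energy}
\end{equation}

To relate these functions to $\lambda$, let $K_{ck}(s)\equiv-a_{ck}g'(a_{ck}s)$ and $\Xi\equiv\ep^{-1}\int_0^T|\theta_{-s/\ep}-\theta_0|^2ds$. By (\ref{slow}), $\E\Xi\le C_g$. With probability tending to one, $\sum_c\varphi_c(p_0)^2=1$, and both $\theta_0$ and $\theta'$ are within $C\rho$ of every $\theta_c$ with $\varphi_c(p_0)\ne0$. Replacing $\theta'$ by $\theta_c$ in (\ref{lag}) then gives
\begin{equation}
|\lambda|^2\le\frac1\ep\sum_{c,k}\Big(\varphi_c(p_0)\int_0^TK_{ck}(s)\,e_{ck}^{\top}J(\theta_c)^{1/2}(\theta_{-s/\ep}-\theta_0)\,ds\Big)^2+C_g\rho\,\Xi .
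\label{frozen}
\end{equation}
For fixed $\rho$ and $\delta$,
\[
\mathrm{Im}\big\{e^{-\im m_{ck}\cdot p_0/\delta}\,[u_{ck}(p_t)-u_{ck}(p_0)]\big\}=\varphi_c(p_0)\,m_{ck}\cdot(p_t-p_0)+O(|p_t-p_0|^2).
\]
For the relevant $c$, the first relation in (\ref{bessel}) yields
\[
\big|m_{ck}\cdot(p_t-p_0)-e_{ck}^{\top}J(\theta_c)^{1/2}(\theta_t-\theta_0)\big|\le C\big(\rho|\theta_t-\theta_0|+|\theta_t-\theta_0|^2+|r_t|+|r_0|\big).
\]
For $|t|\le T/\ep$, all remainders except the one proportional to $\rho$ have mean $O(\ep)$. Inserting these expansions into (\ref{frozen}) gives $|\lambda|^2\le\Pi+o_P(1)$, with
\[
\Pi\equiv\frac1\ep\sum_{c,k}\Big|\int_0^TK_{ck}(s)\,[u_{ck}(p_0)-u_{ck}(p_{-s/\ep})]\,ds\Big|^2+C_g\rho\,\Xi .
\]

Each integral is a linear filter applied to a stationary process. With frequencies in units of $\eta=\ep a_{ck}$, its response is $\im\omega\hat g(\omega)$. The response of the filter $u_0-\bar u_\eta$ is $\im\omega/(1+\im\omega)$. Their ratio is $(1+\im\omega)\hat g=1+\widehat{g+g'}$. The spectral representation and (\ref{track}) therefore give
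\[
\E\Pi\le\Big(1+\int_0^\infty|g+g'|\Big)^2\frac1{\ep^2}\sum_{c,k}\frac{(1+\delta)\,\Dir(u_{ck})+2\delta\sigma_x}{a_{ck}}+C_g\rho .
\]
Using (\ref{energy}), $l\le\sigma$ and $\sigma_x=O(\ep^2)$, and taking $\delta$ small enough, we obtain (\ref{lag1}).

\subsection{Lag error at given heat flow}
\label{a3}

Define a function of $\alpha$ by $V\equiv\zeta^{-1/2}\sum_ip_iv_i$ if $|r|\le\sqrt\ep$, and by $V\equiv0$ otherwise. Since $\sum_iq_iv_i=0$, we have $|V|\le C|r|$. Furthermore, $\sum_ip_iv_i=(f,-Wy)$ and $\zeta=(y,-Wy^{\top})$. The Cauchy--Schwarz inequality for the form $(\cdot,-W\cdot)$ gives $|V|^2\le(f,-Wf)$. Where $V\ne0$ we have $\max_if_i\le1+C\sqrt\ep$, so (\ref{sint}) implies
\begin{equation}
\E|V|^2\le(1+C\sqrt\ep)\,\sigma_y .
\label{V}
\end{equation}

We now multiply (\ref{back}) by $y(\theta_0)$ and use $-pWy=\sum_ip_iv_i$. For $0\le t\le T/\ep$, the difference between $\zeta(\theta_0)(\theta_{-t}-\theta_0)$ and $\zeta(\theta_0)^{1/2}\int_0^tV_{-s}\,ds$ is at most a constant times
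\[
|\theta_{-t}-\theta_0|^2+|r_{-t}|+|r_0|+|\tilde M_t|+\int_0^t\big(|r_{-s}|\,|\theta_{-s}-\theta_0|+\ep^{-1/2}|r_{-s}|^2\big)\,ds .
\]
The two terms in the integral account for freezing $y$ and $\zeta$ at $\theta_0$ and for the cutoff in $V$. By (\ref{basic}), (\ref{back}) and (\ref{slow}), the whole expression has mean $O(\ep)$. Inserting this representation into (\ref{lag}) and integrating by parts, we find
\[
\lambda=\ep^{-3/2}\int_0^TH_{\theta_0}(s)\,V_{-s/\ep}\,ds+o_P(1),\qquad H_\theta(s)\equiv g(sA_2)\,J^{1/2}\zeta^{-1/2},
\]
where the matrices in $H_\theta$ are evaluated at $\theta$. The matrix $A_2^{-1}J^{1/2}\zeta^{-1/2}$ is orthogonal. Hence the Fourier transform of $H_\theta$ has operator norm at most $\sup|\hat g|$.

We localize with the functions $\varphi_c$ of Appendix~\ref{a2}, writing $|\lambda|^2=\sum_c|\varphi_c(q(\theta_0))\lambda|^2$. In the term $c$ we replace $H_{\theta_0}$ by $H_{\theta_c}$, which changes the kernel by at most $C_g\rho$. Under the integral we then replace $\varphi_c(q(\theta_0))$ by $\varphi_c(q(\theta_{-s/\ep}))$, which costs $o_P(1)$ by (\ref{slow}) and (\ref{V}). Thus $|\lambda|^2\le\Pi+o_P(1)$, with
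\[
\Pi\equiv\frac1{\ep^3}\sum_c\Big|\int_0^TH_{\theta_c}(s)\,[\varphi_c(q)V]_{-s/\ep}\,ds\Big|^2+\frac{C_g\rho}{\ep^3}\int_0^T|V_{-s/\ep}|^2ds .
\]
Each process $\varphi_c(q)V$ is stationary. By the spectral representation and $\sum_c\varphi_c(q)^2=1$, the first term has mean at most $\sup|\hat g|^2\,\E|V|^2/\ep^3$. Together with (\ref{V}), this proves (\ref{lag2}).

\subsection{The optimal kernel}
\label{a4}

The required function $g$ comes from the causal Wiener filter of the water-filling spectrum, obtained by the classical spectral factorization \cite{yovi55}. For $\mathrm{Re}\,z>0$, let
\[
\Psi(z)\equiv\exp\Big(\frac1\pi\int_{-1}^1\frac{\ln|\omega|}{z-\im\omega}\,d\omega\Big).
\]
The functions $\ln|\Psi|$ and $\ln|z|$ are the Poisson integrals of $\min(\ln|\omega|,0)$ and $\ln|\omega|$, respectively. Hence $|\Psi(z)|\le\min(1,|z|)$, with equality almost everywhere on the imaginary axis. Moreover, $\Psi$ is analytic at infinity, where $\Psi=1-2/(\pi z)+O(z^{-2})$.

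It follows that $\Psi(z)/z$ is the Laplace transform of a smooth real function $g$ with $g(0)=1$, and that $\Psi-1$ is the transform of $g'$. Both transforms belong to the Hardy space $H^2$. Thus $g$ and $g'$ are square integrable, and $|\hat g|\le1$.

The Poisson formula for the bounded nonnegative harmonic function $\mathrm{Re}(1-\Psi)$ gives
\[
\int\mathrm{Re}\,[1-\Psi(\im\omega)]\,d\omega=\pi\lim_{x\to\infty}x\,[1-\Psi(x)]=2 .
\]
By Parseval's identity,
\[
\int_0^\infty g'^2=\frac1{2\pi}\int\big[2\,\mathrm{Re}(1-\Psi)-(1-|\Psi|^2)\big]\,d\omega=\frac1{2\pi}\Big(4-\frac43\Big)=\frac4{3\pi}.
\]

Finally, we multiply $g(s)$ by $\phi(s/s_1)$, where $\phi$ is smooth, even, compactly supported and positive definite, with $\phi(0)=1$. This convolves $\hat g$ with a probability density and so preserves $|\hat g|\le1$. The product has compact support, and the integral of its squared derivative tends to $4/(3\pi)$ as $s_1\to\infty$.

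\end{document}
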